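# The absence of a linear renormalon in the $Z$-boson transverse momentum spectrum and its impact on PDF determinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse momentum spectrum of the $Z$-boson constrains the gluon distribution, and through it the Higgs cross section. Its use in fits of parton distribution functions (PDFs) presumes that there is no correction of order $\Lambda_{\rm QCD}/p_T$. Every Born process contains a gluon, and renormalon tests of this assumption have been limited to abelian models and to the eikonal approximation. We perform the analysis in QCD for all terms of order $\alpha_s^2(\alpha_sn_f)^k$, in every partonic channel and with exact color and kinematics. We prove that the regularized graphs have no poles at half-integer Borel parameters. Given the standard properties of $\overline{\rm MS}$ factorization, the Borel transform of the fiducial spectrum is then analytic for $|u|<1$, so the renormalon ambiguity is at least quadratically suppressed. We also bound the shift that a power correction can induce in the fitted Higgs cross sections.

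## 1 Introduction

The LHC experiments measure the $Z$-boson transverse momentum distribution to better than one percent. Boughezal, Guffanti, Petriello and Ubiali [1] included these data in a global fit at next-to-next-to-leading order, and found that the PDF errors on the main Higgs production modes fall by about 30%. The data have since been studied at approximate N$^3$LO [2]. The most recent analysis [3] adds resummation and removes the extra 1% error that was needed in Ref. [1].

One caveat listed in Ref. [1] cannot be removed by further perturbative orders. The boson recoils against a jet, so its spectrum might receive a correction linear in $\Lambda_{\rm QCD}/p_T$, estimated there at up to half a percent. Such a term would be coherent across bins and could be absorbed into the fitted gluon.

The usual test for a linear correction is a singularity at $u=1/2$ in the Borel transform of the perturbative series at large $n_f$ [4]. It is absent for the Drell–Yan cross section [5] and rapidity distribution [6], in line with general factorization arguments [7]. For the $p_T$ spectrum the available results are partial. Ferrario Ravasio, Limatola and Nason [8] replaced the hard gluon by a photon and found no numerical evidence for a linear term. Caola et al. [9] explained this analytically for processes without gluons at Born level. Sterman and Vogelsang [10] excluded linear terms to all orders, but only in the eikonal approximation near partonic threshold. A non-abelian cancellation was recently demonstrated for a different process, heavy-quark production by a neutral current in a spontaneously broken theory [11].

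Here we treat the physical channels, including the $qg$ channel that constrains the gluon. A hard gluon introduces graphs with several bubble chains, and quark loops with three or four gluon legs. The method of a single massive gluon used in Refs. [8, 9] does not cover these. Our findings are as follows.

- At the first order of the $1/n_f$ expansion in which renormalons occur, no graph has a pole at half-integer Borel parameter. No soft, threshold or leading-color approximation is made.

- With two standard inputs stated below, the renormalized series has no Borel singularity for $|u|<1$. This holds for sharp bins and arbitrary lepton cuts away from $p_T=0$.

- In a linearized treatment of the fit of Ref. [1], a correction no larger than $(1\,{\rm GeV}/p_T)^2$ moves the gluon-fusion cross section by at most 0.29 pb. The same bound for the half-percent linear term is 1.7 pb.

We perform no new fit. The advance concerns a theoretical error that the existing fits leave out.

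Section 2 defines the observables and states the results. Section 3 locates the poles of the bare graphs, and Section 4 adds the counterterms. We discuss Higgs production in Section 5 and conclude in Section 6.

## 2 Description of the observables and settings

### 2.1 The fiducial $p_T$ spectrum

We use light-cone components with $k^2=k^+k^--k_\perp^2$. The incoming partons have momentum fractions $x_{1,2}$ and momenta $p_1=(p_1^+,0,0)$ and $p_2=(0,p_2^-,0)$. The lepton pair has momentum $q$, with $q^2=Q^2$ and $|q_\perp|=p_T$. The recoil momentum is $P=p_1+p_2-q$, and we define $s=2p_1\cdot p_2$, $t_i=(p_i-q)^2$ and $s_X=P^2$. In the physical region,

$$
t_i\le -p_T^2,\qquad 2p_i\cdot P-s_X\ge p_T^2 . \tag{1}
$$

The cross section in any bin has the form

$$
\sigma=\sum_{i,j,n}\int d^4q\,A_n(q)\int dx_1dx_2\,f_i(x_1)f_j(x_2)\,W_n^{ij}(x_1,x_2,q). \tag{2}
$$

The $W_n^{ij}$ are the scalar structure functions of the partonic tensor. The $A_n$ contain the boson propagators, the bin edges and the lepton cuts. They are bounded, with compact support in $Q^2>0$, $p_T>0$.

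We regard the $W_n^{ij}$ as distributions in $x_{1,2}$, acting on smooth PDFs that vanish for $x\ge1$. Our estimates hold at fixed $q$ and are locally uniform in $q$, so the $A_n$ need not be smooth.

All quarks are massless, and we describe the calculation for a vector current. Axial and charged-current couplings change only the numerators of the graphs. Closed loops with one current and two gluons vanish by Furry's theorem, or cancel within massless doublets. Top-quark effects are not considered.

### 2.2 Settings for the large-$n_f$ analysis

We hold fixed the number of flavors that couple to the current, as well as $a=\beta_0\alpha_s/4\pi$ with $\beta_0=-\frac43T_Fn_f$. Each partonic channel then contributes

$$
\sigma=\alpha_s\,\sigma^{(1)}(a)+\alpha_s^2\,\sigma^{(2)}(a)+\mathcal O(\alpha_s^3),\qquad \sigma^{(2)}=\sum_{k\ge0}r_k\,a^k . \tag{3}
$$

Renormalons first appear in $\sigma^{(2)}$. A singularity of $B(u)=\sum_k r_ku^k/k!$ at $u=u_0>0$ signals a correction of order $\Lambda_{\rm QCD}^{2u_0}$.

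We work in Feynman gauge with $d=4-2\epsilon$. Inserting $n$ quark bubbles into a gluon line gives a *chain*. It equals the transverse propagator multiplied by

$$
\big[y\,G(\epsilon)\big]^n\left(\frac{\mu^2}{-k^2-i0}\right)^{v},\qquad v=n\epsilon,\qquad y=\frac{a_0}{\epsilon}. \tag{4}
$$

Here $a_0$ is the bare coupling, and $G=6e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2/\Gamma(4-2\epsilon)$ satisfies $G(0)=1$. A graph with $r$ chains thus defines a function $F(\epsilon,v_1,\dots,v_r)$ of the Borel parameters $v_i$.

We call $F$ *admissible* if it is meromorphic for small $|\epsilon|$ and all $v_i$, with poles only at

$$
\sum_{i\in\gamma}v_i+c\,\epsilon\in\mathbb Z . \tag{5}
$$

The set $\gamma$ is any subset of the chains, possibly empty, and $c$ runs over finitely many positive integers. On bounded sets of the $v_i$, the function must involve only finitely many derivatives of the PDFs. A linear renormalon arises from a pole such as $2v+2\epsilon=1$, which is not of this form.

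**Theorem 1.** *In every partonic channel, the bare contributions to Eq. (2) of orders $\alpha_s$ and $\alpha_s^2$ at fixed $a$ are given by finitely many admissible functions.*

For the renormalized series we take two standard properties of the $\overline{\rm MS}$ scheme as given.

1. Coupling renormalization and collinear factorization remove all poles in $\epsilon$.
2. Through first order in $1/n_f$, the $\beta$-function and the splitting functions have no renormalon with $|u|<1$. That is, for each $R<1$ their coefficients of $a^k$ are $\mathcal O(k!\,R^{-k})$, as distributions of fixed order in $x$.

The second property is process independent. The known closed expressions for the $\beta$-function and the twist-two anomalous dimensions are in fact convergent series in $a$ [12]. Theorem 1 uses neither property.

**Theorem 2.** *Given these two properties, $B(u)$ is holomorphic for $|u|<1$, in every channel and for every observable of the form (2).*

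## 3 Description of the theoretical calculation

In this Section we prove Theorem 1. We use two facts about distributions [13]. First, $\xi_+^\lambda$ has poles only at negative integer $\lambda$, while $\xi_+^\lambda/\Gamma(\lambda+1)$ and $(\xi\pm i0)^\lambda$ are entire in $\lambda$. Second, a holomorphic function that grows at most like a power of the inverse distance to the real domain has a boundary value of finite order. If the bound is locally uniform in additional holomorphic parameters, the boundary value is holomorphic in them.

### 3.1 Classification of the graphs

A closed quark loop with $n\ge3$ gluon legs scales as $g^nn_f\sim g^{n-2}$, like an $n$-gluon vertex. The quark lines that carry the two currents need at least two gluon attachments in total, so only $n=3,4$ can occur through order $g^4$.

The uncut graphs are therefore those of a next-to-leading order calculation, with two changes. Each gluon line is a chain, and each gluon self-interaction may be replaced by a quark loop, which can itself be cut. Corrections on on-shell external legs are scaleless. For the polarization sum of an incoming gluon we use the other beam as reference vector.

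At order $\alpha_s$ the only chain carries the momentum $P$, and its discontinuity is entire in $v$. At order $\alpha_s^2$ there are three classes.

- **Class V** contains the virtual corrections to $qg\to Zq$ and $\bar qg\to Z\bar q$.
- **Class G** contains the $q\bar q$ graphs in which one side is the Born quark line, joined to the rest by a single chain of momentum $P$. We keep all cuts of such a graph together.
- **Class R** contains everything else. Its final states consist of the lepton pair and two momenta with $K_1+K_2=P$.

### 3.2 Real emission

In class R each $K_j$ is carried by a massless quark or by a gluonic system. In the second case we sum the cuts of the chains and loops through which it flows, which gives a discontinuity in $K_j^2$.

Quark-loop vertices occur in this class only next to an incoming gluon $p$. A triangle with a light-like leg reduces to two-point functions. It is a combination of $(-K^2)^{-\epsilon}$ and $[-(p-K)^2]^{-\epsilon}$, whose coefficients are polynomials divided by powers of $K^2$, $(p-K)^2$ and $2p\cdot K$. With two incoming gluons it gives only a power of $s$.

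The cut of the forward quark box is the two-body phase-space integral for $gg^*\to q\bar q$. Its propagator denominators are $p\cdot K\,(1\pm\cos\theta)$, so it equals $(K^2)^{-\epsilon}$ times a coefficient of the same kind.

Up to factors that depend on $\epsilon$ alone, a gluonic system therefore has the weight

$$
\rho_w(K^2)=\frac{(K^2)_+^{-w}}{\Gamma(1-w)\Gamma(w)} . \tag{6}
$$

Here $w$ is the sum of the parameters of the chains carrying $K$, plus an integer and a non-negative multiple of $\epsilon$. A massless quark corresponds to $w=1$. The other denominators that can vanish are

$$
s_X,\qquad D_{ij}=-(p_i-K_j)^2,\qquad 2p_i\cdot K_j ,
$$

and the last occurs only in graphs that contain $D_{ij}$.

Since $K_{1\perp}+K_{2\perp}=-q_\perp$, a smooth partition of unity and a relabeling let us assume $|K_{2\perp}|\ge p_T/3$. Then $2p_i\cdot K_2\ge D_{i2}\ge K_{2\perp}^2$, and these denominators are harmless.

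The three that remain, $D_{11}$, $D_{21}$ and $s_X$, belong to mutually overlapping channels. Each side of the cut contains at most one of them, so each term contains at most two. This leaves two cases.

**Terms without $s_X$.** We take $K_1$, $K_2^2$ and the rapidity of $K_2$ as integration variables. The $x_i$ are smooth functions of them, and the $K_2^2$ integral against Eq. (6) is entire. Write $K=K_1$ and $K^2=\tau K^+K^-$, with $0\le\tau\le1$. Then

$$
\begin{aligned}
d^dK&\propto (K^+K^-)^{1-\epsilon}(1-\tau)^{-\epsilon}\,dK^+dK^-d\tau\,d\Omega,\\
D_{11}&=K^-(p_1^+-\tau K^+),\qquad D_{21}=K^+(p_2^--\tau K^-).
\end{aligned}\tag{7}
$$

The two brackets are at least $q^+$ and $q^-$, respectively. Also $2p_1\cdot K=p_1^+K^-$ and $2p_2\cdot K=p_2^-K^+$.

All other factors are smooth in $K$. Their azimuthal average is smooth and even in $|K_\perp|$. By Whitney's theorem [14] it is a smooth function of $K_\perp^2=K^+K^-(1-\tau)$.

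Let $w_i$ be the total power of $1/D_{i1}$. Up to integer shifts, the integrand is a smooth function of compact support times

$$
(K^+)^{-w-w_2-\epsilon}\,(K^-)^{-w-w_1-\epsilon}\;\frac{\tau^{-w}(1-\tau)^{-\epsilon}}{\Gamma(1-w)} . \tag{8}
$$

The $\tau$ integral has no poles for small $\epsilon$. The exponents $w$ and $w_i$ involve different chains, so the poles from $K^\pm=0$ are of the form (5).

**Terms with $s_X$.** These occur only in the $qg$ channel, where the final state has a quark $k$ and a gluonic system $K$. At most one beam momentum $p$ appears in singular denominators. We set

$$
z=\frac{p\cdot K}{p\cdot P},\qquad K^2=z\tau s_X .
$$

The component $\kappa$ of $K$ transverse to $p$ and $P$ obeys $\kappa^2=z(1-z)(1-\tau)s_X$, and

$$
\begin{aligned}
d^dK\,\delta_+(k^2)&\propto z\,s_X\,(\kappa^2)^{-\epsilon}\,dz\,d\tau\,d\Omega,\\
-(p-K)^2&=z\,(2p\cdot P-\tau s_X),\qquad 2p\cdot k=(1-z)\,2p\cdot P .
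\end{aligned}\tag{9}
$$

By Eq. (1) the bracket does not vanish. The same inequality gives $\partial s_X/\partial\ln x_i=2p_i\cdot P>0$, so $s_X$ can replace one $x_i$ as an integration variable.

After the azimuthal average, the integrand is a smooth function times powers of $s_X$, $z$, $1-z$, $\tau$ and $1-\tau$. Up to integers, their exponents are $-w-\epsilon$, $-w-w'-\epsilon$, $-\epsilon$, $-w$ and $-\epsilon$, where $w'$ is the power of $1/(p-K)^2$. The poles from $\tau=0$ are canceled by $1/\Gamma(1-w)$. Class R is therefore admissible.

Equation (8) shows why no linear term appears. The soft limit arises only as the intersection of two collinear limits, and each of those gives integer poles. A weight depending on $|K_\perp|\propto\sqrt{K^+K^-}$ would spoil this, as happens for the transverse momentum of a jet [15].

### 3.3 Virtual corrections in the $qg$ channel

Tensor integrals are combinations of scalar integrals with integer shifts of $d/2$ and of the propagator powers, or indices [16]. The coefficients are polynomial, so it suffices to treat scalar integrals. We regard all indices as independent complex variables.

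Two propagators adjacent to a light-like leg $p$ can be merged:

$$
\frac1{[-k^2]^{\alpha}[-(k+p)^2]^{\beta}}=\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\int_0^1\frac{db\,(1-b)^{\alpha-1}b^{\beta-1}}{[-(k+bp)^2]^{\alpha+\beta}} . \tag{10}
$$

A massless triangle with indices $\nu_i$, and virtuality $X_i$ on the leg opposite line $i$, has the representation [17]

$$
T=\frac1{\Gamma(d-\nu)\prod_i\Gamma(\nu_i)}\int\frac{dz_1dz_2}{(2\pi i)^2}\prod_{i=1}^3\Gamma(-z_i)\,\Gamma(\lambda+\nu_i-z_i)\,(-X_i)^{z_i}. \tag{11}
$$

Here $\nu=\sum\nu_i$, $\lambda=d/2-\nu$ and $z_1+z_2+z_3=\lambda$. Up to powers, the Gamma functions decay as $\exp(-2\pi\max_i|{\rm Im}\,z_i|)$. The integral converges exponentially whenever the phases of the $-X_i$ differ by less than $2\pi$, and in particular for the Feynman prescription.

In all integrals below, the poles of the integrand lie at fixed values of a single $z_i$, in series that extend to the left or to the right. The only relation among the $z_i$ is their sum. The contour can therefore be pinched in just two ways: a left and a right pole in one variable coincide, or three poles of the same kind, one in each variable, add up to $\lambda$.

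Equation (11) has only right poles, starting at $z_i=0$ and $z_i=\lambda+\nu_i$. Their triple pinches require $\lambda$, $\nu_i$, $d/2-\nu_i$ or $d-\nu$ to be an integer. The last of these is canceled by $1/\Gamma(d-\nu)$.

Candidate poles whose position is independent of $d$ are absent from the complete one-loop integral. To see this, write that integral as $\Gamma(-\lambda)$ times the pairing of the entire distribution $\prod_e\xi_e^{\nu_e-1}/\Gamma(\nu_e)$ with $(\mathcal F-i0)^\lambda$ on the Feynman-parameter simplex. Here $\mathcal F$ is the second Symanzik polynomial. For large ${\rm Re}\,d$ its power has as many continuous derivatives as needed, so the pairing is holomorphic on any given bounded set of indices.

Every graph of class V is a box with three light-like legs, possibly with some indices equal to zero. We apply Eq. (10) across the leg opposite the current. This gives a triangle with

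$$
X_1=bS_1,\qquad X_2=(1-b)S_2,\qquad X_3=Q^2,\qquad \nu_3=\alpha+\beta ,
$$

where $S_1$ and $S_2$ are two of the non-zero invariants $s,t_1,t_2$.

The $b$ integral is the Euler function $\mathrm B(\beta+z_1,\alpha+z_2)$. It adds left poles starting at $z_1=-\beta$ and $z_2=-\alpha$. The new $d$-dependent pinches require $d/2-\alpha-\nu_2$ or $d/2-\beta-\nu_1$ to be an integer. All poles thus satisfy

$$
\frac d2-(\text{a sum of distinct indices})\in\mathbb Z . \tag{12}
$$

It remains to include a quark triangle on the incoming gluon, which is then the leg opposite the current. After Feynman parametrization, the triangle is a sum of integrals over $0\le x\le1$ of a polynomial times $[-(k+xp)^2]^{-\omega}$, with $\omega\in\epsilon+\mathbb Z$. It acts as one more propagator, with index $\omega$.

We merge the three propagators with weights $\xi_\alpha+\xi_\omega+\xi_\beta=1$. The result is the same triangle, now with $\nu_3=\alpha+\omega+\beta$ and $b=\xi_\beta+x\xi_\omega$. Near $b=0$ we use

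$$
b^{z_1}=\int\frac{d\zeta}{2\pi i}\,\frac{\Gamma(-\zeta)\Gamma(\zeta-z_1)}{\Gamma(-z_1)}\,\xi_\beta^{\,z_1-\zeta}(x\xi_\omega)^\zeta .
$$

The integrals over $\xi_\beta$, $x$ and $\xi_\omega$ then give left poles in $z_1$ starting at $-\beta-1$ and $-\beta-\omega$. The endpoint $b=1$ is symmetric.

The pinches again obey Eq. (12), with $\omega$ counted among the indices. Each index is an integer plus $0$, one $v_i$, or $\epsilon$. Class V is therefore admissible.

### 3.4 Recoil against an off-shell gluon

In class G, let $A$ be the gluon field attached to the Born line and $J$ the current on the other side. The sum of cuts is a contribution to $\langle0|A(x)J(0)|p_1p_2\rangle$. We use

$$
A(x)J(0)=T[A(x)J(0)]-\theta(-x^0)\,[J(0),A(x)] \tag{13}
$$

to write its Fourier transform as $V_F-V_A$, where $V_F$ is the Feynman integral.

The commutator term is supported in the backward cone, so $V_A$ is a boundary value from the tube in which ${\rm Im}\,q$ is future timelike. The left-hand side vanishes for spacelike $P$, so $V_A=V_F$ there. Both facts hold graph by graph, by the largest-time equation [18].

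These facts determine $V_A$, because a function holomorphic in the tube vanishes if its boundary value vanishes on an open set [19]. We can therefore obtain $V_A$ by continuing an explicit formula for $V_F$. There are three types of graph.

**(a) A virtual chain on the quark line.** The most general graph is a box in which $p_1$ and $p_2$ are adjacent. Let $p_2$ be the leg next to the vertex of $P$. We merge the chain with the quark propagator across $p_2$, giving the quark the index $\beta$. This yields Eq. (11) with

$$
X_1=bs,\qquad X_2=q^2,\qquad X_3=\big(P-(1-b)p_2\big)^2 . \tag{14}
$$

For the complex momenta used below, $X_3$ does not vanish. The only left poles come from $b=0$ and start at $z_1=-\beta$. The poles of the graph satisfy Eq. (12) as before.

**(b) Two chains meeting in a three-gluon vertex.** Let the chains have indices $\nu_{1,2}$, and the adjacent quark propagators integer indices $n_{1,2}\ge0$. Merging across both $p_1$ and $p_2$ leaves a two-point integral, and gives

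$$
\frac{\Gamma(-\lambda)}{\Gamma(d-\nu)}\prod_{i=1,2}\left[\Gamma\!\left(\tfrac d2-\nu_i-n_i\right)\int_0^1 db_i\,\frac{b_i^{n_i-1}(1-b_i)^{\nu_i-1}}{\Gamma(n_i)\Gamma(\nu_i)}\right](-L^2)^{\lambda}. \tag{15}
$$

Here $L=P-b_1p_1-b_2p_2$, $\nu$ is the sum of the four indices, and $\lambda=d/2-\nu$. When $L^2$ does not vanish the $b_i$ integrals are entire. For the elementary vertex the poles are then those of the Gamma functions, and they satisfy Eq. (12).

For the quark triangle we insert Eq. (11), with positive integer indices and with the three gluon virtualities as the $X_i$. Modulo integers, the exponents in Eq. (15) become $\nu_i=v_i-z_i$ and $\lambda=-v_1-v_2-2\epsilon-z_3$, while $z_1+z_2+z_3=-\epsilon$. The poles of the integrand are listed in Table 1.

| Variable | Right poles | Left poles |
|---|---|---|
| $z_1$ | $0,\ -\epsilon$ | $v_1+\epsilon$ |
| $z_2$ | $0,\ -\epsilon$ | $v_2+\epsilon$ |
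| $z_3$ | $0,\ -\epsilon$ | $-v_1-v_2-2\epsilon$ |

*Table 1: Positions, modulo integers, of the poles for the off-shell quark triangle.*

Pinches in one variable require $v_1+c\epsilon$, $v_2+c\epsilon$ or $v_1+v_2+c\epsilon$ to be an integer, with $c=1$ or $2$. Three left poles pinch only at integer $\epsilon$. Three right poles give the singularities of the quark triangle itself, which for small $\epsilon$ lie at $\epsilon=0$. All of these are of the form (5).

**Boundary values in (a) and (b).** We must check that no poles arise when these expressions are multiplied by the chain of momentum $P$ and taken to real momenta.

Consider $V_A$ first. For ${\rm Im}\,q$ future timelike, each of $q^2$, $P^2$, $X_3$ and $L^2$ stays at a distance of at least $({\rm Im}\,q)^2$ from $[0,\infty)$. The relevant phase differences are thus below $2\pi$, by a margin bounded below by a power of ${\rm Im}\,q$. The additional ratios of Gamma functions in Eq. (15) grow only polynomially in ${\rm Im}\,z_i$.

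Away from the poles already found, our formulas are therefore holomorphic in the tube, with power growth at its boundary. For spacelike $P$, neither $L$ nor $P-(1-b)p_2$ can be future timelike. A past timelike $L$ receives $L^2+i0$, and $q^2$ receives $+i0$. The boundary value there is $V_F$, so the formulas define $V_A$.

To work at fixed $q$, we approach the boundary along $q\to(1+i\eta)q$. By homogeneity this is a complex rescaling of $x_1$ and $x_2$. The limit is therefore a distribution in the $x_i$ with no new poles.

Now consider $V_F$, for which the $z_i$ integrals converge exponentially. In (a), both $P^2+i0$ and $X_3+i0$ are boundary values from ${\rm Im}\,x_i>0$, so the same conclusion holds.

In (b) we have $L^2=L^+L^--p_T^2$. Since $p_T>0$, the regions of the $(b_1,b_2)$ square in which $L$ lies in the forward and backward cones are separated. We split them by a smooth partition of unity.

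- On the forward part, $L^2+i0$ and $P^2+i0$ are again boundary values from ${\rm Im}\,x_i>0$.
- On the backward part, the curve $L^2=0$ is smooth and crosses the edges transversally. It misses the corners, where $L^2$ equals $t_1$, $t_2$ or $Q^2$. The $b_i$ integral is then locally a product of one-dimensional distributions, so it is entire in the exponents and smooth in the $x_i$.

Neither part produces a new pole.

**(c) The $1/n_f$ correction to the gluon self-energy.** These graphs equal a power of $-P^2$, whose discontinuity is entire, times a massless Euclidean propagator integral at unit momentum. By Speer's theorem [20], such an integral has poles only where $\sum_{e\in\gamma}\nu_e-\ell d/2$ is an integer. Here $\gamma$ is a subgraph or a quotient graph with $\ell\ge1$ loops. This is of the form (5), which completes the proof of Theorem 1. ∎

## 4 Inclusion of the counterterms

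We now prove Theorem 2. For a single chain, the renormalized Borel transform can be read off from $F(0,u)$ [4, 21]. With several chains and quark–gluon mixing we use an estimate instead.

Call a series $\sum_m f_m(\epsilon)y^m$ *tame* if, for every $R<1$, there are a constant $C$ and positive integers $p,m_0$ such that $f_m$ is holomorphic and

$$
|f_m(\epsilon)|\le C|\epsilon|^{-p}\qquad\text{for}\quad0<|\epsilon|\le\frac R{m+m_0}. \tag{16}
$$

For distributions, the bound may involve a fixed number of derivatives of the test function. On this disc $m+1\le1/|\epsilon|$. Tame series are therefore closed under sums, products, convolutions in $x$, multiplication by $1/\epsilon$, and the operations $y\partial_y$ and $\int_0^y dy/y$.

**The bare series is tame.** Its coefficient of $y^m$ is a sum of polynomially many terms $G^{n}F(\epsilon,n_1\epsilon,\dots,n_r\epsilon)$, with $n=\sum n_i\le m$. For large enough $m_0$, the factor $G^n$ is bounded on the disc, and

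$$
|\epsilon|\le\Big|\sum_{i\in\gamma}n_i\epsilon+c\,\epsilon\Big|\le R .
$$

By Theorem 1, the poles at non-zero integers remain at a distance of at least $1-R$. Those at zero cost a fixed power of $1/|\epsilon|$.

**The counterterms are tame.** From now on $y$ denotes its leading value $a/(a+\epsilon)$. Then $a=\epsilon y/(1-y)$ and

$$
a^{k+1}=\epsilon^{k+1}\sum_{m\ge1}\binom{m-1}{k}y^m . \tag{17}
$$

Since $\binom{m-1}{k}\le m^k/k!$, every anomalous dimension with property 2 is a tame series.

Write $d\ln a/d\ln\mu^2=-\epsilon-a-\tilde\beta(a)$, with $\tilde\beta=\mathcal O(1/n_f)$. To first order in $\tilde\beta$,

$$
a_0=\epsilon y\left[1-\frac1\epsilon\int_0^y\frac{dy'}{y'}\,(1-y')\,\tilde\beta\right],
$$

which is tame. The correction acts on the bare series through $y\partial_y$.

At leading order in $1/n_f$ the matrix of splitting functions is $aM$. Only the gluon column of $M$ is non-zero and $M_{gg}=\delta(1-x)$, so $M^2=M$. The collinear counterterm solves $-\epsilon y\partial_yZ=aMZ$, which gives

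$$
Z=1-yM,\qquad Z^{-1}=1+\frac{y}{1-y}M .
$$

Its $1/n_f$ correction follows from first-order perturbation theory in this equation. It involves one integral $\int dy/(\epsilon y)$ of products of $Z^{\pm1}$, $1-y$, $1/\epsilon$ and the anomalous dimensions, and is also tame.

It follows that the renormalized series $a\,\sigma^{(2)}=\sum_kr_k(\epsilon)a^{k+1}=\sum_mf_m(\epsilon)y^m$ is tame.

**Growth of the coefficients.** By property 1, each $r_k(\epsilon)$ is regular at $\epsilon=0$. Equation (17) then shows that the coefficient of $\epsilon^{k+1}$ in $f_m$ is a polynomial $\pi_k(m)$ of degree at most $k$. Its coefficient of $m^k$ is $r_k/k!$. Cauchy's estimate and Eq. (16) give

$$
|\pi_k(m)|\le C\left(\frac{m+m_0}R\right)^{k+1+p},\qquad m\ge1 .
$$

We extract the leading coefficient with Markov's inequality for polynomials, a device borrowed from approximation theory and random matrix theory [22].

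Define the polynomial $\Pi(\xi)=\xi^k\pi_k(1/\xi-m_0)$. It satisfies $\Pi(0)=r_k/k!$, and $|\Pi(1/j)|\le CR^{-k-1-p}j^{p+1}$ for integers $j>m_0$. Let $N=4k^2+m_0+1$, and let $S$ be the maximum of $|\Pi|$ on $[0,1/N]$.

Markov's inequality gives $|\Pi'|\le2k^2NS$ on this interval. Every point of the interval lies within $1/N^2$ of some $1/j$ with $N\le j\le N^2$. Hence $S\le CR^{-k-1-p}N^{2p+2}+S/2$, and

$$
\frac{|r_k|}{k!}\le2C\,R^{-k-1-p}\,(4k^2+m_0+1)^{2p+2}. \tag{18}
$$

The series for $B(u)$ converges for $|u|<R$. Since $R<1$ is arbitrary, Theorem 2 follows. ∎

## 5 Phenomenological implications

In Ref. [1] the 8 TeV data lower the PDF error on the 13 TeV gluon-fusion cross section from 0.89 pb to 0.61 pb. For vector-boson fusion (VBF) it falls from 0.06 pb to 0.04 pb. These numbers are enough to bound the effect of an omitted power correction, provided that the fit is treated as linear and Gaussian.

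Let $\Sigma_0$ and $\Sigma_1$ be the covariances of the PDF parameters before and after the data are added. Let $\mathcal J$ be the relative response of the data points to these parameters, and $\mathcal C$ their relative covariance. Then $\Sigma_1^{-1}=\Sigma_0^{-1}+\mathcal J^T\mathcal C^{-1}\mathcal J$. A cross section with gradient $h$ has PDF errors $e_i=(h^T\Sigma_ih)^{1/2}$.

A vector $\delta$ of omitted relative corrections shifts this cross section by $g^T\delta$, where $g=\mathcal C^{-1}\mathcal J\Sigma_1h$. The Cauchy–Schwarz inequality gives

$$
g^T\mathcal Cg=e_1^2-h^T\Sigma_1\Sigma_0^{-1}\Sigma_1h\le e_1^2-e_1^4/e_0^2 .
$$

The fit contains an uncorrelated error $\Delta=1\%$, so $\mathcal C\ge\Delta^2$ as a matrix. We obtain

$$
|\delta\sigma|\le e_1\sqrt{1-e_1^2/e_0^2}\;\,\frac{\|\delta\|}{\Delta}. \tag{19}
$$

The prefactor is 0.444 pb for gluon fusion and 0.030 pb for VBF.

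The fit has 120 points above 30 GeV, of which 100 pass a cut at 50 GeV. A correction bounded by $\delta_{30}\,(30\,{\rm GeV}/p_T)^n$ therefore has $\|\delta\|^2\le\delta_{30}^2\,(20+100\cdot0.6^{2n})$. The resulting bounds are shown in Table 2.

| Correction | $\delta_{30}$ | Gluon fusion [pb] | VBF [pb] |
|---|---|---|---|
| $0.15\ {\rm GeV}/p_T$ | 0.5% | 1.7 | 0.12 |
| $(1\ {\rm GeV}/p_T)^2$ | 0.11% | 0.29 | 0.02 |
| $(0.5\ {\rm GeV}/p_T)^2$ | 0.028% | 0.08 | 0.005 |

*Table 2: Upper bounds on the shift of the fitted Higgs cross sections.*

With a half-percent linear term, the bound exceeds the PDF error of the baseline fit, and no net gain is guaranteed. Theorem 2 shows that renormalons at this order do not generate such a term. Adding the second row in quadrature gives a gluon-fusion error of about 0.67 pb, still 24% below the baseline. The third row leaves the reduction essentially unchanged.

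These entries are worst cases for the assumed sizes. The theorem constrains the power of the correction. It does not fix the coefficient, which may contain logarithms. Missing perturbative orders are a separate source of error.

Distributions normalized to the total fiducial cross section need more care. Their denominator includes $p_T\to0$, where symmetric lepton cuts induce a linear sensitivity of their own [23]. Dividing the published bins by their sum over the fitted range removes that denominator. The resulting ratios contain only cross sections covered by Theorem 2.

## 6 Conclusions

We have carried out the large-$n_f$ renormalon analysis of the $Z$-boson transverse momentum spectrum with the hard gluon retained. In every channel, the graphs of order $\alpha_s^2(\alpha_sn_f)^k$ have no half-integer poles. With the standard properties of $\overline{\rm MS}$ factorization, the Borel transform is analytic in the unit disc. This extends the abelian results of Refs. [8, 9] to the processes that enter PDF fits. At this order it also removes the eikonal restriction of Ref. [10].

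The result is not a non-perturbative proof at finite $n_f$. At the next order in $1/n_f$, soft gluons can connect all three hard partons at once, and the argument of Section 3 does not apply as it stands. Within the order studied, the linear term raised as a caveat in Ref. [1] has no renormalon origin, and the first ambiguity is at most of order $\Lambda_{\rm QCD}^2/p_T^2$, up to logarithms.
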